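# Sharp conditions for exponential ergodicity of singular, reflecting and McKean–Vlasov SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study elliptic SDEs, with or without reflection, whose drift is a uniformly locally $L^p$ field $b^0$ plus a confining field $b^1$. The known ergodicity theorems require the inward component of $b^1$ to be comparable with $|b^1|$. We show that it need only dominate $|b^1|^\kappa$, where
$$\kappa=\max\Big\{\frac{d-1}{p-1},\ \frac{2d-1}{2p}\Big\}<1,$$
and that this exponent is optimal for $d\ge2$. For drifts of polynomial growth we find the exact threshold for exponential ergodicity. The positive results extend to McKean–Vlasov equations.

## 1. Setting and results

Fix $d\ge1$ and $d\vee2<p<\infty$. Put $\|f\|_{\tilde L^p}=\sup_z\|f\|_{L^p(B(z,1))}$. Let $\tilde L^p_0$ consist of those $f\in\tilde L^p$ with $\|f\|_{L^p(B(z,1))}\to0$ as $|z|\to\infty$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $B_n=B(0,n)$. For a signed measure $\nu$, put $\|\nu\|_U=\int U\,d|\nu|$ and $\|\nu\|=\|\nu\|_1$.

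On the closure of a connected open set $D\subset\mathbb R^d$, consider
$$dX_t=(b^0+b^1)(X_t)\,dt+\sigma(X_t)\,dW_t+\mathbf n(X_t)\,dl_t. \tag{1.1}$$
Here $b^0\in\tilde L^p$ (extended by zero outside $\bar D$), $b^1$ is Borel and locally bounded, $\mathbf n$ is the inward unit normal, and $l$ is the boundary local time. If $D=\mathbb R^d$, then $l=0$. Put $a=\sigma\sigma^*$ and $\mathcal L^1=\frac12\operatorname{tr}(a\nabla^2)+b^1\cdot\nabla$.

Throughout we keep the regularity assumptions of Wang [W1]:

* $\Lambda^{-1}I\le a\le\Lambda I$ and $\nabla\sigma\in\tilde L^p$.
* If $D\ne\mathbb R^d$, then $\partial D\in C_b^{2,L}$: it has a tubular neighbourhood of fixed width on which the signed distance has bounded Lipschitz second derivatives. Moreover, the Neumann heat equation for $\frac12\operatorname{tr}(a\nabla^2)$ with datum $f\in C_b^2(\bar D)$ has a unique $C_b^{1,2}$ solution $u$, and $\|\nabla^iu_t\|_\infty\le c(1\wedge t)^{-1/2}\|\nabla^{i-1}f\|_\infty$ for $i=1,2$.

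A function $V$ always belongs to $C^2(\mathbb R^d;[1,\infty))$ and has compact sublevel sets in $\bar D$. A function $\Phi:[0,\infty)\to(0,\infty)$ is always continuous, nondecreasing and unbounded. Set $H(v)=\int_0^v ds/\Phi(s)$, with $H^{-1}=0$ on $(-\infty,0]$.

We study the following conclusions, collectively called **(E)**, for the semigroup $P_t$ of (1.1).

**(E1)** Equation (1.1) has a unique global strong solution and a unique invariant probability $\mu$. Moreover $\mu(\Phi(V))<\infty$, and $\|\nu P_t-\mu\|\to0$ for every probability $\nu$.

**(E2)** If $\Phi(v)\ge\delta v$ for some $\delta>0$, there are $C,\lambda>0$ such that, for all probabilities $\nu,\nu'$,
$$\|(\nu-\nu')P_t\|_V\le Ce^{-\lambda t}\|\nu-\nu'\|_V. \tag{1.2}$$

**(E3)** If $\Phi$ is convex, then $\|P_t(x,\cdot)-\mu\|_V\le C\{1+H^{-1}(H(V(x))-t/C)\}e^{-\lambda t}$. If also $H(\infty)<\infty$, then for some $t_*$,
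$$\|(\nu-\nu')P_t\|_V\le Ce^{-\lambda t}\|\nu-\nu'\|,\qquad t\ge t_*. \tag{1.3}$$

### Previous results

The model class of confining drifts is, for $0<\alpha\le\beta$ and $c_1,c_2>0$,
$$b^1(x)\cdot x\le c_1-c_2|x|^{1+\alpha},\qquad |b^1(x)|\le c_1\langle x\rangle^\beta. \tag{P}$$
Xie and Zhang [XZ] proved exponential ergodicity for $b^0\in L^p(\mathbb R^d)$ and $\beta=\alpha\ge1$.

The most general Lyapunov criterion I know for (1.1) is Wang's [W1, Theorems 2.1 and 2.3]. He proves (E), with $\Phi(\varepsilon_0V)$ in place of $\Phi(V)$ in (E1), assuming that for some $\varepsilon\in(0,1)$
$$b^1\cdot\nabla V+\varepsilon|b^1|G\le K-\varepsilon\Phi(V),\qquad G=o\big(V\wedge\Phi(V)\big)\text{ at infinity}. \tag{W}$$
Here $G(x)=\sup_{B(x,\varepsilon)}(|\nabla V|+|\nabla^2V|)$. He also assumes $\mathbf n(x)\cdot\nabla V(y)\le0$ for $x\in\partial D$ and $y$ near $x$. His Theorem 3.1 treats weak McKean–Vlasov interactions when $\Phi$ is convex and $H(\infty)<\infty$.

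Condition (W) keeps the angle between $b^1$ and $-\nabla V$ away from $\pi/2$ at infinity. Extensions in other directions retain restrictions of this kind. The distributional drifts of Zhang and Zhao [ZZ] come with $\beta=\alpha$. So does the singular-drift existence theorem of Hua, Wang and Xie [HWX]. The singular interactions of Huang and Wang [HW] come with a Lipschitz dissipative $b^1$.

### New results

Fix $r\in(0,1]$, $A\ge1$ and $M\ge\|b^0\|_{\tilde L^p}$. Let $\kappa$ be as in the abstract, and put
$$\Gamma(x)=\|b^0\|_{L^p(B(x,r))}\sup_{B(x,r)\cap\bar D}|\nabla V|.$$

**Theorem 1.** *There is $C_0=C_0(d,p,\Lambda,D,r,A,M)$ with the following property. Suppose $\mathbf n\cdot\nabla V\le0$ on $\partial D$. Suppose a Borel function $N:\bar D\to[1,\infty)$ and a constant $K\ge0$ satisfy*
$$\begin{gathered}V(y)\le AV(x),\quad N(y)\le AN(x)\qquad(x,y\in\bar D,\ |x-y|\le r),\\ \mathcal L^1V+C_0\Gamma\,\big(N^\kappa+N^{\kappa-1}|b^1|\big)\le K-\Phi(V)\quad\text{on }\bar D.\end{gathered}\tag{L}$$
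*Then* (E) *holds.*

Theorem 1 contains Wang's Theorems 2.1 and 2.3. Under (W), take $r=\varepsilon$. The comparability of $V$ follows from $G\le CV$. Choose a constant $N$ with $C_0MN^{\kappa-1}\le\varepsilon$. The remaining terms are $O(G)=o(\Phi(V))$, so (L) holds with $\varepsilon\Phi/2$ in place of $\Phi$. This factor does not affect (E).

The inclusion is strict. In $\mathbb R^2$, let $b^1=-x+|x|^{\beta-1}x^\perp$ with $1<\beta<1/\kappa$. Then (L) holds with $V=\langle x\rangle^2$ and $N=\langle x\rangle^\beta$. But (W) fails for every $V$, since its left side is nonnegative where $V$ attains its maximum on a large circle.

For the class (P) we find the exact threshold. Put
$$\alpha_1=\frac{(d-1)\beta}{p-1},\qquad\alpha_2=\frac{(2d-1)\beta}{2p},\qquad\alpha_3=\frac{(d-1)(\beta+1)}{p-1},$$
$$\alpha_*=\min\{\max\{\alpha_1,\alpha_2\},\alpha_3\}=\min\{\kappa\beta,\alpha_3\}.$$

**Theorem 2.** *Let $D=\mathbb R^d$, $d\ge2$ and $0<\alpha\le\beta$.*

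*(a) Assume* (P) *and one of the following:*

* *$b^0\in L^p(\mathbb R^d)$ and $\alpha\ge\alpha_1$;*
* *$b^0\in\tilde L^p_0$ and $\alpha\ge\alpha_*$;*
* *$b^0\in\tilde L^p$ and $\alpha>\alpha_*$.*

*Then* (E1)*, with $\Phi(V)=V$, and (1.2) hold for $V=e^{\langle x\rangle}$. If $\alpha\ge1$, they also hold for $V=\langle x\rangle^q$, $q>0$. If $\alpha>1$, then (1.3) holds for these weights.*

*(b) Let $\alpha<\alpha_*$ and $\sigma=I$. There are a smooth $b^1$ satisfying* (P) *and a smooth $b^0\in\tilde L^p_0$ of arbitrarily small norm for which (1.1) is non-explosive but not exponentially ergodic. That is, no probability $\mu$, rate $\lambda>0$ and finite function $C(\cdot)$ satisfy*
$$\|P_t(x,\cdot)-\mu\|\le C(x)e^{-\lambda t}\qquad\text{for all }x,t. \tag{1.4}$$
*If $\alpha<\alpha_1$, then $b^0$ can be taken arbitrarily small in $L^p(\mathbb R^d)$.*

For the classes $L^p$ and $\tilde L^p_0$, the conditions on $(\alpha,\beta)$ are therefore necessary and sufficient. For the full class $\tilde L^p$, only the line $\alpha=\alpha_*$ is left undecided. Part (b) has two further consequences.

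1. For $d\ge2$, the exponent $\kappa$ in (L) cannot be replaced by any $\kappa'\in(0,\kappa)$. Take $\beta$ so small that $\alpha_*=\kappa\beta$, and take $\kappa'\beta<\alpha<\kappa\beta$. The counterexample satisfies the weakened (L) for every $C_0$, with $V=e^{\langle x\rangle}$, $N=\langle x\rangle^\beta$ and $\Phi(V)=V$.
2. Corollary 2.2 in the arXiv version of [W1] asserts exponential ergodicity for $\beta=\alpha+1$ and all $\alpha>0$. That hypothesis does not imply (W), and the assertion is false when $\alpha<(d-1)/(p-d)$. An example is $d=3$, $p=4$, $\alpha=1$.

Finally, consider the McKean–Vlasov equation obtained by replacing $b^1(X_t)$ in (1.1) with $b^1(X_t,\nu_t)$, where $\nu_t=\operatorname{Law}(X_t)$. Let $\mathcal P_U$ be the set of probabilities with $\nu(U)<\infty$.

**Theorem 3.** *Let $b^1(x,\nu)$ be Borel and locally bounded in $x$, uniformly in $\nu$. Assume the hypotheses of Theorem 1 with the same data for every $b^1(\cdot,\nu)$. Suppose either*

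* *$\Phi(v)\ge\delta v$ and $U=V^\theta$ with $0<\theta\le\frac12$, or*
* *$\Phi$ is convex, $H(\infty)<\infty$ and $U=1$.*

*Let $\mu_\gamma$ be the invariant probability for the frozen drift $b^0+b^1(\cdot,\gamma)$. There is $\eta>0$, depending only on the data, such that if*
$$\int|b^1(x,\nu)-b^1(x,\gamma)|^2\mu_\gamma(dx)\le\eta^2\|\nu-\gamma\|_U^2\qquad(\nu,\gamma\in\mathcal P_U), \tag{1.5}$$
*then there is a unique stationary law $\mu\in\mathcal P_U$, and every solution with $\nu_0\in\mathcal P_U$ satisfies*
$$\|\nu_t-\mu\|_U\le Ce^{-\lambda t}\|\nu_0-\mu\|_U.$$
*Solutions exist and are unique if $\sup_x|b^1(x,\nu)-b^1(x,\gamma)|\le C\|\nu-\gamma\|_U$.*

This contains [W1, Theorem 3.1]. Indeed, its hypothesis (H2), applied to paths that move rapidly from $\mu_\gamma$ to $\nu$ and stay there, gives (1.5) with $U=1$. The passage from frozen to nonlinear equations is a standard perturbation argument; compare [W1, HWX]. What is new in Theorem 3 is the class of drifts.

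The main idea of the proofs is to apply Krylov's estimate with $V$ itself as one coordinate. The diffusion moves much more slowly across level sets of $V$ than along them, and this produces the exponent $\kappa$. Song and Xie [SX] earlier used Krylov estimates in place of Zvonkin's transform in a Lyapunov argument for Langevin equations.

## 2. Preliminaries and an occupation estimate

In Sections 2–4, $b^1$ may depend measurably on time, provided all hypotheses hold uniformly in time. We write $P_{s,t}$ for the transition kernels. All estimates are uniform in the initial time, which we usually take to be $0$.

We use the following known facts, from [XXZZ] for $\mathbb R^d$ and from [W2, Theorems 2.2 and 4.1, Lemma 2.7] for domains.

**(F)** If the total drift is bounded in modulus by some $h\in\tilde L^p$, then (1.1) has a unique global strong solution. It is strong Markov, and Feller in the autonomous case. For every $\lambda$, $\sup_{s,x}E_{s,x}\exp\big(\lambda\int_s^{s+1}h^2(X_t)dt\big)<\infty$.

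By truncating $b^1$, equation (1.1) therefore has a unique strong solution up to explosion.

If $D\neq\mathbb R^d$, the tubular neighbourhood gives a function $\phi\in C_b^2(\mathbb R^d)$ and a constant $C_D$ with
$$\nabla\phi=\mathbf n\text{ on }\partial D,\qquad (y-x)\cdot\mathbf n(y)\le C_D|y-x|^2\quad(y\in\partial D,\ x\in\bar D). \tag{2.1}$$

Fix a bounded stopping time $\tau$, before explosion, with $T=E\tau>0$. For a real continuous semimartingale $Y$ with finite variation part $F$, put
$$[Y]=(E\langle Y\rangle_\tau)^{1/2}+E\int_0^\tau|dF_t|.$$
Put $[X]=\max_i[X^i]$, and define the average $\mathsf A f=T^{-1}E\int_0^\tau f(t,X_t)\,dt$.

Let $Y$ be a continuous $\mathbb R^d$-valued semimartingale with $d\langle Y^i,Y^j\rangle=c_t^{ij}dt$. Krylov's estimate [K, Lemma 4.2] states that, for Borel $g\ge0$,
$$E\int_0^\tau(\det c_t)^{1/d}g(Y_t)\,dt\le C_d\|g\|_{L^d}\max_i[Y^i].$$
For $d=1$ this follows from Tanaka's formula and the occupation formula. Apply it to the coordinates $Y^i/([Y^i]+\epsilon)$ and let $\epsilon\downarrow0$. When the brackets are finite, we get
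$$E\int_0^\tau(\det c_t)^{1/d}g(Y_t)\,dt\le C_d\|g\|_{L^d}\prod_i[Y^i]^{1/d}. \tag{2.2}$$

**Lemma 4.** *Let $f\in C^2(\mathbb R^d)$, with $[f(X)]$ and $[X]$ finite. For Borel $h\ge0$,*
$$\mathsf A\big(|\nabla f|^{1/p}h\big)\le C(d,p,\Lambda)\,\|h\|_{L^p}\Big(\frac{[f(X)]}T\Big)^{1/p}\Big(\frac{[X]}T\Big)^{(d-1)/p}.$$

*Proof.* Put $w=h^{p/d}$ and fix $j$. Let $\Psi(x)$ be $x$ with its $j$th coordinate replaced by $f(x)$. On $O=\{\partial_jf\ne0\}$ this map is a local diffeomorphism with Jacobian $|\partial_jf|$. Define
$$g(y)^d=\sum_{x\in O,\ \Psi(x)=y}\frac{w(x)^d}{|\partial_jf(x)|}.$$
Partition $O$ into countably many Borel sets, each contained in an open set on which $\Psi$ is a diffeomorphism. This shows that $g$ is Borel and, by change of variables, that $\|g\|_{L^d}\le\|w\|_{L^d}$.

For $Y=\Psi(X)$ we have $\det c_t=(|\partial_jf|^2\det a)(X_t)$. Hence
$$(\det c_t)^{1/d}g(Y_t)\ge\Lambda^{-1}(|\partial_jf|^{1/d}w)(X_t).$$
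Apply (2.2), sum over $j$ and divide by $T$:
$$\mathsf A(|\nabla f|^{1/d}w)\le C\|w\|_{L^d}([f(X)]/T)^{1/d}([X]/T)^{(d-1)/d}.$$
Finally, Jensen's inequality gives $\mathsf A(|\nabla f|^{1/p}h)\le\{\mathsf A(|\nabla f|^{1/d}w)\}^{d/p}$. ∎

## 3. A Lyapunov inequality up to exit times

Let $\varrho(x,y)$ be either $|x-y|$ or $\big||x|-|y|\big|$. We shall verify the following property.

**(D)** There are $\rho_0,K_1>0$ and $A\ge1$ such that $V(y)\le AV(x)$ whenever $\varrho(x,y)\le2\rho_0$. Moreover, for every starting point $(s,x)$ and $\rho\in\{\rho_0,3\rho_0\}$, the time $\tau=(s+1)\wedge\inf\{t\ge s:\varrho(X_t,x)\ge\rho\}$ satisfies
$$E_{s,x}\Big[V(X_\tau)+\int_s^\tau F(X_t)\,dt\Big]\le V(x),\qquad F=\tfrac12\Phi(V)-K_1.$$

Up to $\tau$ the process stays in a bounded set. By (F) and Itô's formula for $\phi$, all quantities absorbed in the following proofs are therefore finite.

**Proposition 5.** *For a suitable $C_0$, the hypotheses of Theorem 1 imply* (D) *with $\varrho(x,y)=|x-y|$.*

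*Proof.* Take $\rho_0\le r/6$, to be decreased below. Put
$$u=\mathsf A(1+|b^0|+|b^1|),\qquad m=\|b^0\|_{L^p(B(x,\rho))},\qquad g=\sup_{B(x,\rho)\cap\bar D}|\nabla V|.$$

*Step 1: the average speed.* Itô's formula for $\phi$ and for $|\cdot-x|^2$, together with (2.1), gives
$$El_\tau\le\|\nabla\phi\|_\infty\rho+CTu,\qquad \rho^2P(\tau<1)\le CTu+2C_D\rho^2El_\tau.$$
Also $P(\tau=1)\le T$. Thus $\rho^2\le CTu+2C_D\|\nabla\phi\|_\infty\rho^3$. Fix $\rho_0$ so small that the last term is at most $\rho^2/2$. Since $T\le1$, we obtain
$$T^{-1}\le Cu,\qquad[X]/T\le Cu. \tag{3.1}$$
Lemma 4 with $f(y)=y_1$ and $h=|b^0|1_{B(x,\rho)}$ gives $\mathsf A|b^0|\le CMu^{d/p}$. Since $d<p$, Young's inequality yields
$$u\le C\,\mathsf A(1+|b^1|). \tag{3.2}$$

*Step 2: the singular term.* Set
$$I=\mathsf A(|\nabla V||b^0|),\qquad S=\mathsf A(K-\mathcal L^1V)+T^{-1}E\int_0^\tau|\mathbf n\cdot\nabla V|(X_t)\,dl_t.$$
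By (L), $K-\mathcal L^1V\ge0$, so $|\mathcal L^1V|\le K+(K-\mathcal L^1V)$. Itô's formula and (3.1) give
$$[V(X)]/T\le Cgu^{1/2}+K+S+I.$$
Apply Lemma 4 with $f=V$, and then Young's inequality:
$$\begin{aligned}I&\le Cm\,g^{1-1/p}\big(gu^{1/2}+K+S+I\big)^{1/p}u^{(d-1)/p}\\&\le Cmg\,u^{\frac{2d-1}{2p}}+Cm^{\frac p{p-1}}g\,u^{\frac{d-1}{p-1}}+\tfrac13(K+S+I).\end{aligned}$$
Since $m\le M$ and $u\ge1$, it follows that $I\le\frac12(K+S)+Cmgu^\kappa$.

Now $u^\kappa\le N(x)^\kappa+N(x)^{\kappa-1}u$. On $B(x,\rho)\cap\bar D$, the function $N$ is comparable with $N(x)$, and $\Gamma\ge mg$ because $2\rho\le r$. With (3.2), this gives
$$I\le\tfrac12(K+S)+C_1\mathsf A\big(\Gamma(N^\kappa+N^{\kappa-1}|b^1|)\big),$$
where $C_1$ depends only on $d,p,\Lambda,D,r,A,M$.

Take $C_0=2C_1$. Itô's formula, the sign of $\mathbf n\cdot\nabla V$, and (L) give
$$T^{-1}\big(EV(X_\tau)-V(x)\big)\le K-S+I\le\tfrac32K-\tfrac12\mathsf A\Phi(V).$$
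This is (D), with $K_1=\frac32K+1$. ∎

**Proposition 6.** *Under the hypotheses of Theorem 2(a),* (D) *holds, for small $c>0$, with*
$$V=e^{\langle x\rangle},\qquad \Phi(v)=c(v\vee e)\log^\alpha(v\vee e).$$
*If $\alpha\ge1$, it also holds with $V=\langle x\rangle^q$ and $\Phi(v)=c(v\vee1)^{1+(\alpha-1)/q}$.*

*Proof.* In both cases, for large $|x|$, the vector $\nabla V$ points radially outwards and $|\nabla^2V|\le C|\nabla V|$. Both $V$ and $|\nabla V|$ vary by bounded factors on distant shells of bounded width. Hence, for small $c$ and large $|x|$,
$$\mathcal L^1V\le-\tfrac12c_2|x|^\alpha|\nabla V|\le-2\Phi(V). \tag{3.3}$$
If $\alpha>\kappa\beta$, or if $\alpha=\kappa\beta$ and $b^0\in\tilde L^p_0$, then (L) holds with $N=\langle x\rangle^\beta$, and Proposition 5 applies.

A shell of radius $n$ and bounded width is covered by $O(n^{d-1})$ unit balls. So in each remaining case of Theorem 2(a),
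$$m_n^p:=\int_{||y|-n|\le3}|b^0|^p\,dy=o\big(n^{\alpha(p-1)-\beta(d-1)}\big)\qquad(n\to\infty). \tag{3.4}$$
We now use $\varrho(x,y)=\big||x|-|y|\big|$ and $\rho_0=1$. Let $n=|x|$ be large, and let $g$ be the supremum of $|\nabla V|$ on the shell in (3.4). Put
$$S=\mathsf A(-\mathcal L^1V)/g,\qquad I=\mathsf A|b^0|.$$
By (3.3), $S\ge c'n^\alpha\ge1$. On $\{\tau<1\}$ we have $|V(X_\tau)-V(x)|\ge c'g$. Therefore
$$1\le T+C[V(X)]/g\le T+C\sqrt T+CT(S+I).$$
Young's inequality gives $\sqrt T\le1\le CT(S+I)$. Consequently,
$$[V(X)]/T\le Cg(S+I),\qquad[X]/T\le C(S+I+n^\beta).$$

Suppose $I>S/2$. Then $I\ge c'n^\alpha/2$, and the two right sides are at most $CgI$ and $Cn^{\beta-\alpha}I$. Lemma 4 with $f=V$ gives
$$I^p\le Cm_n^p\,n^{(\beta-\alpha)(d-1)}I^d.$$
Thus $n^{\alpha(p-1)-\beta(d-1)}\le Cm_n^p$. By (3.4), this is impossible once $n$ exceeds some $n_0$. For such $n$ we therefore have $I\le S/2$, and
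$$T^{-1}\big(EV(X_\tau)-V(x)\big)\le g(I-S)\le-\tfrac12\mathsf A\Phi(V).$$

For $|x|\le n_0$, Step 1 of Proposition 5 applies with $l=0$ and constants depending on $n_0$. It gives $\mathsf A|b^0|\le C$. So the inequality in (D) also holds there, for large $K_1$. ∎

Both functions $\Phi$ in Proposition 6 are convex and dominate a positive multiple of $v$. They satisfy $H(\infty)<\infty$ when $\alpha>1$. To prove Theorems 1 and 2(a), it remains to show that (D) implies (E).

## 4. Property (D) implies (E)

**Lemma 7.** *Under* (D) *there is no explosion, and*
$$P_x\Big(\sup_{u\le t}V(X_u)>R\Big)\le\frac{A(V(x)+K_1(t+1))}R, \tag{4.1}$$
$$\int_0^tE_x\Phi(V(X_u))\,du\le2V(x)+2K_1(t+1). \tag{4.2}$$
*If $\Phi$ is convex, then*
$$P_{s,s+t}V(x)\le C\{1+H^{-1}(H(V(x))-t/C)\}. \tag{4.3}$$

*Proof.* Let $\tau_0=0$. Let $\tau_{j+1}$ be the time in (D), with radius $\rho_0$, started from $(\tau_j,X_{\tau_j})$. By the strong Markov property,
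$$Y_j=V(X_{\tau_j})+\int_0^{\tau_j}F(X_u)\,du$$
is a supermartingale. Let $j(t)=\inf\{j:\tau_j\ge t\}$. Since $\tau_{j\wedge j(t)}\le t+1$,
$$Y_{j\wedge j(t)}+K_1(t+1)\ge V(X_{\tau_{j\wedge j(t)}})\ge0.$$
This nonnegative supermartingale is almost surely bounded.

On $\{j(t)=\infty\}$ the path therefore stays bounded up to $\lim_j\tau_j\le t$. It has not exploded by that time, so it is continuous there. This contradicts $\varrho(X_{\tau_j},X_{\tau_{j+1}})=\rho_0$ for all large $j$. Hence $j(t)<\infty$, and there is no explosion. The maximal inequality gives (4.1). Optional stopping shows that $EY_{j(t)}$ is nonincreasing in $t$, which gives (4.2).

Put $\hat t=\tau_{j(t)}$ and
$$\gamma(t)=K_1+E\Big[V(X_{\hat t})+\int_t^{\hat t}F(X_u)\,du\Big]=K_1+EY_{j(t)}-\int_0^tEF(X_u)\,du.$$
Then $\gamma(t)-\gamma(s)\le-\int_s^tEF(X_u)\,du$ for $s\le t$.

We have $\hat t\le t+1$, and $\varrho(X_u,X_t)\le2\rho_0$ on $[t,\hat t]$. So $\hat t$ does not exceed the time in (D) with radius $3\rho_0$ started from $(t,X_t)$. Hence $\frac12E\int_t^{\hat t}\Phi(V(X_u))du\le EV(X_t)+K_1$. With $A_1=A+1+2K_1$, we conclude that
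$$A^{-1}EV(X_t)\le\gamma(t)\le A_1EV(X_t).$$

Let $\Phi$ be convex and put $y=\gamma/A_1$. Then $y(0)\le V(x)$, and Jensen's inequality gives
$$y(t)-y(s)\le A_1^{-1}\int_s^t\big(K_1-\tfrac12\Phi(y(u))\big)\,du.$$
Choose $y_*$ with $\Phi(y_*)\ge4K_1$. The continuous function
$$z(t)=\max\{y_*,H^{-1}(H(V(x))-t/(4A_1))\}$$
satisfies the reverse integral inequality, and $z(0)\ge y(0)$. The function $y-z$ has no upward jumps and is nonincreasing on intervals where it is positive. Thus $y\le z$, which proves (4.3). ∎

**Lemma 8.** *For each $n$ there is $\epsilon>0$ such that*
$$\|P_{s,s+1}(x,\cdot)-P_{s,s+1}(y,\cdot)\|\le2-\epsilon\qquad(s\ge0,\ x,y\in\bar D\cap B_n).$$
*The constant depends on $b^1$ only through its local bounds.*

*Proof.* Let $Z$ solve (1.1) with zero drift. Itô's formula for $\phi$ gives $El_1\le C$. Hence $E_x\sup_{t\le1}|Z_t-x|\le C$. Lemma 4 gives $E_x\int_0^11_O(Z_t)dt\le C|O|^{1/p}$ for Borel sets $O$. So there is a compact $\mathcal K\subset D$ with
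$$E_x\int_0^{1/2}1_{\mathcal K^c}(Z_t)\,dt\le\tfrac14\qquad(x\in\bar D\cap B_n).$$
In particular, $Z$ hits $\mathcal K$ by time $1/2$ with probability at least $1/2$.

Choose a smooth bounded connected open set $D'$ with $\mathcal K\subset D'\Subset D$. By Sobolev embedding, $a$ is Hölder continuous on $\overline{D'}$. The process killed outside $D'$ therefore has a continuous, strictly positive transition density [Fr, Chapter 3]. By the strong Markov property, there is a measure $\pi$ of mass $c>0$ with $P_x(Z_1\in\cdot)\ge\pi$ for all $x\in\bar D\cap B_n$.

Choose $m$ such that $P_x(\sup_{t\le1}|Z_t|\ge m)\le c/8$ for these $x$. Let $\mathcal E$ be the Girsanov density that adds the drift $(b^0+b^1_{s+t})1_{B_m}$ on $[0,1]$. By (F), it is a true density and $E_x|\log\mathcal E|\le C$. Choose $\epsilon'>0$ with $P_x(\mathcal E<\epsilon')\le c/8$, and set
$$\pi_x=P_x\Big(Z_1\in\cdot\,,\ \sup_{t\le1}|Z_t|<m,\ \mathcal E\ge\epsilon'\Big).$$
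Then $P_{s,s+1}(x,\cdot)\ge\epsilon'\pi_x$, and $(\pi-\pi_x)^+$ has mass at most $c/4$. Thus $\pi_x\wedge\pi_y$ has mass at least $c/2$. Take $\epsilon=c\epsilon'$. ∎

**Proof of (E1).** By (4.1), for bounded continuous $f$, the function $P_tf$ is a locally uniform limit of the corresponding functions for truncated drifts. Hence $P_t$ is Feller. The Krylov–Bogoliubov argument and (4.2) give an invariant probability $\mu$ with
$$\mu(\Phi(V))\le2K_1. \tag{4.4}$$

The function $\Delta(t)=\|P_t(x,\cdot)-\mu\|$ decreases to some $\Delta$. Suppose $\Delta>0$. By (4.2), there are $n$ and $t_k\to\infty$ with $P_{t_k}(x,B_n^c)+\mu(B_n^c)\le\Delta/4$. The positive and negative parts of $P_{t_k}(x,\cdot)-\mu$ then each have mass at least $\Delta/4$ in $B_n$. Lemma 8 gives $\Delta(t_k+1)\le\Delta(t_k)-\epsilon\Delta/4$, a contradiction.

So $\Delta=0$. Integrating in $x$ gives convergence from every initial law, and hence uniqueness.

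**Proof of (E2).** We follow the argument of Hairer and Mattingly [HM]. Property (D) also holds with $\delta(v\vee1)$ in place of $\Phi$. Thus (4.3) gives $P_{s,s+t}V\le C+Ce^{-\lambda t}V$.

Let $U=V^\theta$ with $0<\theta\le1$. By Jensen's inequality there are $t_0\ge1$ and $c>0$ such that $P=P_{s,s+t_0}$ satisfies $PU\le U/4+c$ for all $s$. Take $\epsilon$ from Lemma 8 for the compact set $\{U\le8c\}$. Put $\zeta=\epsilon/(4c)$ and $\Sigma=U(x)+U(y)$. Then
$$\|P(x,\cdot)-P(y,\cdot)\|_{1+\zeta U}\le\begin{cases}2-\epsilon/2+\zeta\Sigma/4,&\Sigma\le8c,\\2+\zeta\Sigma/2,&\Sigma>8c.\end{cases}$$
Both bounds are at most $q(2+\zeta\Sigma)$ for a fixed $q<1$.

Integrate against the product of $(\nu-\nu')^+$ and $(\nu-\nu')^-$, divided by their common mass. This shows that $P$ contracts $\|\nu-\nu'\|_{1+\zeta U}$ by the factor $q$. Iterating, and using $P_{s,t}U\le CU$, we get
$$\|(\nu-\nu')P_{s,s+t}\|_U\le Ce^{-\lambda t}\|\nu-\nu'\|_U. \tag{4.5}$$
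The case $\theta=1$ is (1.2).

**Proof of (E3).** A convex $\Phi$ of our class satisfies $\Phi(v)\ge\delta v$ for some $\delta>0$. Hence
$$\|P_t(x,\cdot)-\mu\|_V\le Ce^{-\lambda t/2}\big(P_{t/2}V(x)+\mu(V)\big),$$
and (4.3) gives the first claim.

If $H(\infty)<\infty$, then $P_{s,s+t_*}V\le C$ for some $t_*$. So $\|(\nu-\nu')P_{s,s+t_*}\|_V\le C\|\nu-\nu'\|$. Combining this with (4.5) gives (1.3), also for time-dependent drifts. In particular, (4.5) then holds with $U=1$.

This completes the proofs of Theorems 1 and 2(a). ∎

## 5. Proof of Theorem 3

For a measurable flow $(\nu_t)$, let $P^{\nu_\cdot}_{s,t}$ be the kernels for the drift $b^0+b^1(\cdot,\nu_t)$. The estimates of Section 4 hold uniformly over all flows.

Cauchy–Schwarz and the bound of the squared Hellinger distance by relative entropy give the weighted Pinsker inequality
$$\|\pi-\pi'\|_U^2\le2\big(\pi(U^2)+\pi'(U^2)\big)\operatorname{Ent}(\pi|\pi'). \tag{5.1}$$
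Apply Girsanov's theorem up to exit times from balls, where the drift difference is bounded. Non-explosion and lower semicontinuity of entropy then give
$$\operatorname{Ent}(\mu_\gamma\,|\,\mu_\gamma P^{\nu_\cdot}_{s,t})\le\frac\Lambda2\int_s^t\!\int|b^1(x,\nu_u)-b^1(x,\gamma)|^2\mu_\gamma(dx)\,du.$$
We have $U^2\le V$ and $P_{s,t}^{\nu_\cdot}V\le CV$. By (4.4), $\sup_\gamma\mu_\gamma(V)<\infty$. So (1.5), (4.5) and (5.1) give $C_1\ge1$ and $\lambda>0$, independent of $\eta$, such that for every $\pi\in\mathcal P_U$,
$$\|\pi P^{\nu_\cdot}_{s,t}-\mu_\gamma\|_U\le C_1e^{-\lambda(t-s)}\|\pi-\mu_\gamma\|_U+C_1\eta\Big(\int_s^t\|\nu_u-\gamma\|_U^2du\Big)^{1/2}. \tag{5.2}$$
Choose $t_0$ with $C_1e^{-\lambda t_0}\le1/4$, and then $\eta$ with $C_1^2\eta\sqrt{t_0}\le1/8$.

Take $\nu_u\equiv\nu$, $\pi=\mu_\nu$ and $t-s=t_0$ in (5.2). This gives $\|\mu_\nu-\mu_\gamma\|_U\le\frac16\|\nu-\gamma\|_U$. Thus $\gamma\mapsto\mu_\gamma$ has a unique fixed point $\mu$ in the complete space $\mathcal P_U$. Its fixed points are exactly the stationary laws.

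For a solution with $\nu_0\in\mathcal P_U$, the function $f(t)=\|\nu_t-\mu\|_U$ is bounded, and $\nu_t=\nu_sP^{\nu_\cdot}_{s,t}$. Apply (5.2) with $\gamma=\mu$ and $\pi=\nu_s$. It gives first $\sup_{[s,s+t_0]}f\le2C_1f(s)$, and then $f(s+t_0)\le f(s)/2$. This proves exponential convergence.

Finally, assume the pointwise Lipschitz bound. Apply (5.1) and Girsanov's theorem from each starting point $x$, using $P^{\gamma_\cdot}_{0,t}U^2\le CU^2$. Integrating in $x$, we find for any two flows that
$$\|\nu_0P_{0,t}^{\gamma_\cdot}-\nu_0P_{0,t}^{\gamma'_\cdot}\|_U^2\le C\nu_0(U)^2\int_0^t\|\gamma_u-\gamma'_u\|_U^2\,du.$$
Picard iteration gives a unique consistent flow of laws, and hence a unique strong solution. ∎

## 6. Proof of Theorem 2(b)

The construction uses a fast tangential drift to push the process into thin radial tubes. Inside the tubes, a field of very small $L^p$ norm holds it at a fixed radius. The resulting traps have escape rates tending to zero.

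### 6.1 The coefficients

Let $n$ run through the powers of $2$ exceeding a large $n_0$. All $o(\cdot)$ terms refer to $n\to\infty$. Put
$$R=n^\alpha,\quad N=n^\beta,\quad\xi=(\log n)^2,\quad h=2\xi/R,\quad\ell=\xi/N.$$
Since $\alpha<\alpha_*<\beta$, the ratio $R/N$ is a negative power of $n$. Near the sphere of radius $n$, write
$$s=|x|-n,\quad\hat x=x/|x|,\quad\omega=n\hat x,\quad\nabla_T=(I-\hat x\otimes\hat x)\nabla.$$
We choose points $z_k$, $|k|\le J$, on this sphere, and a length $\delta$.

*Case I: $\alpha<\alpha_1$.* Take $J=0$, any $z_0$, and $\delta=\infty$, with the convention $1/\delta=0$.

*Case II: $\alpha_1\le\alpha<\alpha_*$.* Here $\alpha<\alpha_2$ and $\alpha<\alpha_3$. Also $\alpha_1<\alpha_2$, which means $p>2d-1$. Hence $\alpha<\beta/2$ and $R^2/N\to0$.

Take $J\asymp n^{d-1}$ and points at mutual distances at least $1/2$, with $|z_{k+1}-z_k|\le1$. To obtain them, follow a self-avoiding nearest-neighbour path through a cube of side comparable with $n$ in $\frac12\mathbb Z^{d-1}\cap\{|y|\le n/2\}$. Then lift it by $y\mapsto(y,\sqrt{n^2-|y|^2})$. Set
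$$\delta=\max\{\xi N^{-1/2},\,h/J\}.$$

In both cases, for indices $i=(k,\pm)$, define
$$\psi_{k,\pm}=\sqrt{\ell^2+|\omega\mp z_k|^2}+(s/\delta-k)^2,\qquad\psi=-\frac1N\log\sum_ie^{-N\psi_i}.$$
Define the compact union of tubes
$$\mathcal T=\{|s|\le h\}\cap\bigcup_{k,\pm}\{|\omega\mp z_k|\le\ell,\ |s/\delta-k|\le3\}.$$
Choose a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $\mathcal T$ and supported in $\{|s|<1\}$, with $|\operatorname{supp}\chi\setminus\mathcal T|\le R^{-p}/n$. Fix $\zeta\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$.

With $q(s)=\sqrt{1+R^2s^2}$ and $\bar b=-\langle x\rangle^{\alpha-1}x$, set
$$b^1=\bar b-\sum_n\frac N2\zeta(s)\nabla_T\psi,\qquad b^0=-\sum_n6\chi\,q'(s)\,\hat x.$$
The summands for different $n$ have disjoint supports, so both fields are smooth. The terms added to $\bar b$ are tangential, and $|\nabla_T\psi|\le2$. Thus (P) holds.

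Since $|q'|\le R$, in Case I the $n$th shell contributes to $\int|b^0|^p$ at most
$$CR^ph\ell^{d-1}+C/n\le C\xi^dn^{(p-1)(\alpha-\alpha_1)}+C/n.$$
This is summable over dyadic $n$.

In Case II, a unit ball meets boundedly many tubes. The integral of $|b^0|^p$ over such a ball is at most
$$CR^p\delta\ell^{d-1}+C/n\le C\xi^d\big(n^{p(\alpha-\alpha_2)}+n^{(p-1)(\alpha-\alpha_3)}\big)+C/n\to0.$$
So $b^0$ lies in the required space, with arbitrarily small norm if $n_0$ is large.

Let $\mathcal L=\frac12\Delta+(b^0+b^1)\cdot\nabla$. Choose a smooth, nondecreasing, unbounded $f\ge0$ with bounded $f'$ and $f''$, constant near $0$ and on each $[n-1,n+1]$. Then $\mathcal Lf(|x|)\le C$, so the diffusion does not explode.

### 6.2 The traps

We work on $\{|s|\le h\}$. The weights $w_i=e^{-N\psi_i}/\sum_{i'}e^{-N\psi_{i'}}$ satisfy
$$\nabla\psi=\sum_iw_i\nabla\psi_i,\qquad\Delta\psi=\sum_iw_i\Delta\psi_i-N\sum_iw_i|\nabla\psi_i-\nabla\psi|^2.$$
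Keeping only the tangential part of the last sum gives
$$\Delta\psi-N|\nabla_T\psi|^2\le\sum_iw_i\Delta\psi_i-N\sum_iw_i|\nabla_T\psi_i|^2. \tag{6.1}$$

Let $k_0\in[-J,J]$ be an integer nearest to $s/\delta$. If $j=|k-k_0|\ge3$, then $|z_k-z_{k_0}|\le j$, and so
$$\psi_{k,\pm}-\psi_{k_0,\pm}\ge(j-\tfrac12)^2-\tfrac14-j\ge j.$$
Hence $w_{k,\pm}\le e^{-Nj}$. The indices with $|k-k_0|\le2$ therefore carry weight $1-o(1)$, and $\sum w_{k,\pm}|s/\delta-k|\le3$. Differentiating $\psi_i$, we obtain
$$|\nabla\psi|\le C(1+\delta^{-1}),\qquad\sum_iw_i\Delta\psi_i\le C(\ell^{-1}+\delta^{-1}+\delta^{-2})=o(N). \tag{6.2}$$

Suppose $x\notin\mathcal T$ and $|k-k_0|\le2$. Of the two points $\pm z_k$, let $z$ be one making an angle $\vartheta\le\pi/2$ with $\omega$. Its index $i$ carries at least half the weight of the pair, and $|\omega-z|>\ell$. Hence
$$|\nabla_T\psi_i|^2=\frac{n^2}{|x|^2}\,\frac{|\omega-z|^2}{\ell^2+|\omega-z|^2}\cos^2\frac\vartheta2\ge\frac14-o(1).$$
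For large $n$ it follows that
$$\sum_iw_i|\nabla_T\psi_i|^2\ge\tfrac1{10}\quad\text{off }\mathcal T. \tag{6.3}$$

Put $\epsilon=100R^2/N$ and $Q=q(s)+\epsilon\psi$. By (6.2), $\epsilon|\nabla\psi|=o(R)$. In Case II this uses $\delta^{-1}\le\sqrt N/\xi$ and $R^2\le N$. Also $|q'|\le R$, $0\le q''\le R^2$ and $|\bar b|\le(1+o(1))R$. Therefore
$$e^{-Q}\mathcal Le^Q\le(2+o(1))R^2-6\chi\,q'(s)^2+\frac\epsilon2\big(\Delta\psi-N|\nabla_T\psi|^2\big).$$
By (6.1)–(6.3), for large $n$,
$$e^{-Q}\mathcal Le^Q\le3R^2-6q'(s)^2\,1_{\mathcal T}-5R^2\,1_{\mathcal T^c}.$$
We have $q'(s)^2\ge R^2/2$ when $|s|\ge1/R$. So the right side is nonpositive outside $\mathcal C=\mathcal T\cap\{|s|<1/R\}$.

On $\mathcal C$, the bound $\psi\le\min_i\psi_i$ gives $\epsilon\psi\le\sqrt2\,\epsilon\ell$ in Case I and $\epsilon\psi\le\epsilon(\sqrt2\,\ell+9)$ in Case II. Both bounds tend to zero, so $Q\le2$ on $\mathcal C$. Thus
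$$\mathcal Le^Q\le3e^2R^2\,1_{\{Q\le2\}}\quad\text{on }\{|s|\le h\}. \tag{6.4}$$
Also $\epsilon\psi\ge-\epsilon N^{-1}\log(4J+2)=-o(1)$, and $q(\pm h)\ge2\xi$. Hence $Q>\xi$ when $|s|=h$.

The bounded open set $\Omega_n=\{|s|<h,\ Q<\xi\}$ contains $z_0$. The function $\varphi=e^\xi-e^Q$ is positive in $\Omega_n$ and vanishes on its boundary. By (6.4),
$$\mathcal L\varphi\ge-\lambda_n\varphi\ \text{ in }\Omega_n,\qquad\lambda_n=\frac{3e^2R^2}{e^\xi-e^2}\longrightarrow0.$$
Let $\tau_n$ be the exit time from $\Omega_n$. Then $e^{\lambda_n(t\wedge\tau_n)}\varphi(X_{t\wedge\tau_n})$ is a submartingale, and so
$$P_x(\tau_n>t)\ge e^{-\xi}\varphi(x)e^{-\lambda_nt},\qquad x\in\Omega_n. \tag{6.5}$$

### 6.3 Failure of exponential ergodicity

By Girsanov's theorem and non-explosion, each $P_1(x,\cdot)$ is equivalent to Lebesgue measure. The chain $(X_k)_{k\in\mathbb N}$ is therefore irreducible and aperiodic.

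Suppose (1.4) holds. Then $\mu$ is invariant and equivalent to Lebesgue measure. The geometric ergodic theorem [MT, Theorems 15.0.1 and 14.3.7] gives a function $\Psi:\mathbb R^d\to[1,\infty]$ with $\mu(\Psi)<\infty$, and constants $c$ and $\theta<1$, such that
$$\|P_k(x,\cdot)-\mu\|_\Psi\le c\theta^k\Psi(x)\quad\text{whenever }\Psi(x)<\infty.$$
Choose $k$ with $c\theta^k\le1/4$ and $m$ with $\mu(\Psi1_{B_m^c})\le1/4$. Then $P_k(\Psi1_{B_m^c})\le\Psi/2$. Iterating,
$$P_x\big(X_k,X_{2k},\dots,X_{jk}\notin B_m\big)\le2^{-j}\Psi(x).$$

Choose $n$ with $\Omega_n\subset B_m^c$ and $k\lambda_n<\log2$. Since $\Psi$ is finite almost everywhere, there is $x\in\Omega_n$ with $\Psi(x)<\infty$. By (6.5),
$$e^{-\xi}\varphi(x)e^{-jk\lambda_n}\le2^{-j}\Psi(x)\qquad\text{for all }j.$$
This is impossible as $j\to\infty$. ∎
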